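# A one-page proof of Croot's limit theorem for three-term progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croot proved that the minimal density of three-term progressions, among functions $\mathbb Z_p\to[0,1]$ of mean at least $\upsilon$, converges as $p\to\infty$ through the primes. We give a short self-contained proof that uses no Fourier analysis. To pass from $\mathbb Z_p$ to a larger cyclic group, we repeat a suitable dilate of the function periodically. The only tools are the variance of a sample mean and the pigeonhole principle.

## 1. Introduction

Write $\mathbb Z_N=\mathbb Z/N\mathbb Z$, and let $\mathbb E$ denote the uniform average. For $f:\mathbb Z_N\to[0,1]$ and $\upsilon\in(0,1]$ put

$$
\Lambda(f)=\mathbb E_{x,y\in\mathbb Z_N}\,f(x)f(y)f(2y-x),
$$

$$
\rho(\upsilon,N)=\min\{\Lambda(f)\ :\ f:\mathbb Z_N\to[0,1],\ \mathbb Ef\ge\upsilon\}.
$$

The following theorem answered a question of Green.

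**Theorem 1 (Croot [3]).** *For every $\upsilon\in(0,1]$, the sequence $\rho(\upsilon,p)$ converges as $p\to\infty$ through the primes.*

### Previous work

Croot's proof, which incorporates a suggestion of Green, transfers a function from $\mathbb Z_p$ to $\mathbb Z_q$, for $q$ much larger than $p$. It has three stages.

1. **Regularize.** Construct a smoothing kernel adapted to the large Fourier coefficients and convolve with it. Then truncate at a second threshold to obtain a trigonometric polynomial with boundedly many terms.
2. **Transfer the frequencies.** Make them small by Dirichlet's principle, bound the polynomial between the integers, and resample it on $\mathbb Z_q$.
3. **Repair.** Force the values back into $[0,1]$, restore the mean, and show that $\Lambda$ has changed little.

Sisask [7, Chapter 4] and Candela and Sisask [1, §3] extended this scheme to compact abelian groups, using Freiman isomorphisms in the second stage. Their transference identifies the limit with the corresponding infimum on $\mathbb R/\mathbb Z$. This three-stage argument, in either form, is the simplest earlier proof that I know.

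Candela and Sisask [2] later proved convergence for all systems of linear forms of finite complexity, using higher-order Fourier analysis. Szegedy [8] used ultraproducts to express the limit as an attained minimum over compact abelian groups with torsion-free dual. Green and Sisask [6] determined the limit for $\upsilon$ near $1$.

### What is new

The contribution of this note is a simpler proof of Theorem 1. It gives the following explicit inequality.

**Theorem 2.** *Let $k\ge1$ be an integer, and let $p,q$ be primes with $q>p>2k^{k^2}$. Then for every $\upsilon\in(0,1]$,*

$$
\rho(\upsilon,q)\le\rho(\upsilon,p)+\frac3k+\frac{9p}{q}.
$$

The new observation is that the function never needs to be approximated by a structured one, so all three stages above can be dropped. We write the values $f(0),f(b),f(2b),\dots$ in order around $\mathbb Z_q$. When a progression wraps around, the argument of $f$ in its third term is shifted by $\pm bq$. It is therefore enough to find **one** nonzero shift $\pm t$ that barely changes the progression count, and to solve $bq=t$ in $\mathbb Z_p$.

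The existence of such a shift is known. We prove it in full in Step 1, by a simple case of the sampling method of Croot and Sisask [5]. The transfer in Step 2 is, to my knowledge, new. No cited result is used in the proof.

## 2. The proof

Let $k,p,q$ be as in Theorem 2. Take $f:\mathbb Z_p\to[0,1]$ with $\mathbb Ef\ge\upsilon$ and $\Lambda(f)=\rho(\upsilon,p)$. For $t\in\mathbb Z_p$ put

$$
R(t)=\mathbb E_{x,y\in\mathbb Z_p}\,f(x)f(y)f(2y-x+t),
$$

so that $R(0)=\Lambda(f)$.

### Step 1. There is $t\ne0$ with $|R(\pm t)-R(0)|\le3/k$.

Let $m=k^2$, and choose $y_1,\dots,y_m\in\mathbb Z_p$ independently and uniformly at random. For $s,x\in\mathbb Z_p$ put

$$
u_s(x)=\mathbb E_y\,f(y+s)f(2y-x),\qquad
w_s(x)=\frac1m\sum_{i=1}^m f(y_i+s)f(2y_i-x).
$$

The sample mean $w_s(x)$ has expectation $u_s(x)$ and variance at most $1/(4m)$. So the expected value of $|u_s(x)-w_s(x)|$ is at most $1/(2k)$. Writing $\|h\|=\mathbb E_x|h(x)|$, we may therefore fix the $y_i$ so that $\mathbb E_s\|u_s-w_s\|\le1/(2k)$. Then at least $p/2>k^m$ values of $s$ satisfy

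$$
\|u_s-w_s\|\le 1/k .
$$

Cut $[0,1]^m$ into $k^m$ cubes of side $1/k$. For two of these values, say $s\ne s'$, the vectors $(f(y_i+s))_{i}$ and $(f(y_i+s'))_{i}$ lie in the same cube. Hence $\|w_s-w_{s'}\|\le1/k$, and so $\|u_s-u_{s'}\|\le3/k$.

A change of variables gives $R(a-2s)=\mathbb E_x\,f(x+a)u_s(x)$, and likewise for $s'$. Thus

$$
|R(a-2s)-R(a-2s')|\le3/k\qquad\text{for all }a\in\mathbb Z_p .
$$

Taking $a=2s$ and $a=2s'$ proves the claim with $t=2(s-s')$, which is nonzero because $p$ is odd.

### Step 2. Repeat a dilate of $f$ around $\mathbb Z_q$.

Choose $b\in\mathbb Z_p$ with $bq=t$, and note that $b\neq0$. Let $M$ be the largest multiple of $p$ not exceeding $q$. Identify $\mathbb Z_q$ with $\{0,\dots,q-1\}$, and define $g:\mathbb Z_q\to[0,1]$ by

$$
g(n)=\begin{cases}f(bn),&0\le n<M,\\ 1,&M\le n<q.\end{cases}
$$

As $n$ runs through $p$ consecutive integers, $bn$ runs through $\mathbb Z_p$. Hence $\mathbb Eg\ge\mathbb Ef\ge\upsilon$.

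Cut $\{0,\dots,M-1\}^2$ into $p\times p$ squares. Call a square *good* if there is a single $j\in\{-1,0,1\}$ such that $0\le 2y-x+jq<M$ at all of its points $(x,y)$. On a good square,

$$
g(x)g(y)g(2y-x)=f(bx)\,f(by)\,f(2by-bx+jt),
$$

and $(bx,by)$ runs through $\mathbb Z_p^2$ exactly once. The average of this product over the square is therefore exactly $R(jt)$, which is at most $\Lambda(f)+3/k$ by Step 1.

It remains to count the pairs outside the good squares. Given $(x,y)\in\{0,\dots,q-1\}^2$, let $z\in\{0,\dots,q-1\}$ be the residue of $2y-x$ modulo $q$. Then $z=2y-x+jq$ for some $j\in\{-1,0,1\}$. Since $2y-x$ varies by less than $3p$ on a square, $(x,y)$ lies in a good square whenever

$$
x<M,\qquad y<M,\qquad 3p\le z<M-3p .
$$

For a uniformly random pair, each of $x,y,z$ is uniform on $\{0,\dots,q-1\}$. These three conditions thus fail with probabilities at most $p/q$, $p/q$ and $7p/q$. Bounding the product by $1$ outside the good squares gives

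$$
\rho(\upsilon,q)\le\Lambda(g)\le\Lambda(f)+\frac3k+\frac{9p}q .
$$

This proves Theorem 2. ∎

### Proof of Theorem 1

In Theorem 2, let $q\to\infty$ and then $p\to\infty$, both through the primes. This gives

$$
\limsup_{q}\rho(\upsilon,q)\le\liminf_{p}\rho(\upsilon,p)+\frac3k .
$$

Since $k$ is arbitrary and $0\le\rho\le1$, the limit exists. ∎

## 3. Remarks

The proof above does not depend on these remarks.

**Sets.** If $f$ is the indicator function of a set, then so is $g$. The same proof therefore gives Theorems 1 and 2 for the minimum over *sets* of density at least $\upsilon$, with no rounding from functions to sets.

**Composite moduli.** The only property of $q$ used in Step 2 is that $p\nmid q$. If instead $p\mid q$, then $g(n)=f(n\bmod p)$ has the same mean and the same value of $\Lambda$ as $f$. So Theorem 2 holds for every integer $q>p$, and

$$
\lim_{p\to\infty,\ p\text{ prime}}\rho(\upsilon,p)=\limsup_{N\to\infty}\rho(\upsilon,N),
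$$

where $N$ ranges over all positive integers. The primality of $p$ ensures that the nonzero element $b$ generates $\mathbb Z_p$. Some such hypothesis is needed, since $\rho(2/3,N)$ does not converge along the odd integers [3, Theorem 2].

**A Fourier version of Step 1.** The simplification does not depend on using sampling. Step 1 can be replaced by the following standard argument (compare [4]), which gives $2\pi/k$ in place of $3/k$. With $e(\theta)=e^{2\pi i\theta}$ and $\hat f(r)=\mathbb E_xf(x)e(-rx/p)$, we have

$$
R(t)=\sum_r\hat f(r)^2\hat f(-2r)\,e(rt/p),\qquad \sum_r|\hat f(r)|^2\le1 .
$$

At most $k^2$ values of $r$ have $|\hat f(-2r)|>1/k$. Since $p>k^{k^2}$, Dirichlet's principle gives $t\ne0$ such that $rt/p$ is within $1/k$ of an integer for all of them. Then $|\hat f(-2r)|\,|e(\pm rt/p)-1|\le2\pi/k$ for every $r\in\mathbb Z_p$, and hence $|R(\pm t)-R(0)|\le2\pi/k$.
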